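# Duality for Arrangements without Complex Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Salvetti complex of every oriented matroid is a duality space and an abelian duality space, and that the same holds for the complement of every real arrangement of codimension two subspaces with even intersections. The first statement comes from a formula for the group ring cohomology of any conditional oriented matroid. Its linear counterpart gives all the Betti numbers of the homology over the exterior algebra, and covers both hyperplane arrangements and square-free monomial ideals.

Let $X$ be the complement of a complex hyperplane arrangement of rank $\ell$. Eisenbud, Popescu and Yuzvinsky [2003] proved that $H_*(X)$ has a linear resolution over the exterior algebra on $H^1(X)$, by degenerating to a monomial ideal. Their theorem has a topological counterpart: the cohomology of $X$ with coefficients in $\mathbb Z[\pi_1X]$ or $\mathbb Z[H_1X]$ is torsion-free and concentrated in degree $\ell$ (Davis–Januszkiewicz–Leary–Okun [2011], Denham–Suciu–Yuzvinsky [2016, 2017]). One says that $X$ is a *duality space* and an *abelian duality space*. In this paper we prove these properties for arrangements that have no complex structure.

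Our main result (Section 1) computes the group ring cohomology of the Salvetti complex of a conditional oriented matroid. This class includes all oriented matroids, realizable or not, all real arrangements restricted to a convex open set, and all simplicial complexes. In particular, every oriented matroid gives a duality space and an abelian duality space.

In Section 2 we compute the graded Betti numbers and the singular variety of the homology module. We deduce that linearity of the resolution, duality and abelian duality are equivalent in this class: each holds exactly when the poset of flats is Cohen–Macaulay. For simplicial complexes we recover results of Aramova, Avramov and Herzog [2000] and Eagon and Reiner [1998]. The corresponding results for right-angled Artin groups are due to Brady–Meier [2001] and Jensen–Meier [2005].

Duality forces the cohomology of a rank one local system, once it appears, to persist up to the top degree. In Section 3 we record this consequence, and show by an example of ten lines in a disc that it can hold where formality and linearity of resonance both fail. Section 4 proves duality for the real subspace arrangements of Remark 1.4 b) of Eisenbud–Popescu–Yuzvinsky [2003].

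The two tools we use are proved in Section 5. One is a spectral sequence of the kind introduced by Davis–Januszkiewicz–Leary–Okun [2011] and Davis–Okun [2012]. The other uses an infinite cyclic cover in place of the action of $\mathbb C^*$.

These results enlarge the scope of the known duality theorems. They do not settle the central open questions about complex arrangements. In particular, we do not determine the resolution of the Orlik–Solomon ideal, nor whether the first cohomology of a rank one local system is combinatorial.

**Notation:** Throughout, $K$ is a field and $k$ is either $\mathbb Z$ or a field. We identify a poset with its order complex, and put $\tilde H^{-1}(\emptyset;k)=k$.

For $\sigma,\tau\in\{+,-,0\}^n$, let $z(\sigma)=\{i\mid\sigma_i=0\}$. Let $\sigma\circ\tau$ agree with $\tau$ on $z(\sigma)$ and with $\sigma$ elsewhere, and write $\sigma\le\tau$ if $\sigma\circ\tau=\tau$. A *conditional oriented matroid*, or COM, is a nonempty set $\mathcal L$ of sign vectors, called *covectors*, such that for all $\sigma,\tau\in\mathcal L$:

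- $\sigma\circ(-\tau)\in\mathcal L$;
- if $\sigma_i=-\tau_i\ne0$, there is $\upsilon\in\mathcal L$ with $\upsilon_i=0$ and $\upsilon_j=(\sigma\circ\tau)_j$ whenever $\sigma_j\tau_j\neq-$.

A COM is closed under $\circ$. It is an *oriented matroid* if it contains $0$. The sets $z(\sigma)$ are the *flats*, and they form a poset $P$ under inclusion. We use two standard facts; see Bandelt–Chepoi–Knauer [2018] and Dorpalen-Barry–Dugger–Proudfoot [2025, Proposition 2.2].

**(C1)** For a flat $G$, the restrictions of the covectors to $G$ form an oriented matroid $\mathcal L|G$ with lattice of flats $P_{\le G}$. If $z(\sigma)=G$, restriction identifies $\mathcal L_{\ge\sigma}$ with $\mathcal L|G$.

**(C2)** The covectors with prescribed values in some of the coordinates form a COM, if there are any. Every COM is a contractible poset.

We assume that our given $\mathcal L$ is *simple*, meaning that $\emptyset$ and all singletons are flats. We write $r(G)$ for the rank of $\mathcal L|G$, put $r(\sigma)=r(z(\sigma))$, and call $\ell=\max r(G)$ the rank of $\mathcal L$.

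A *tope* is a covector without zeros. The *Salvetti complex* $X$ is the poset of pairs $(\sigma,T)$, with $T\geq\sigma$ a tope, ordered by
$$(\sigma,T)\le(\tau,U)\iff \sigma\le\tau\ \text{ and }\ U=\tau\circ T .$$
It is connected, of dimension $\ell$. If $\mathcal L$ consists of the sign vectors of a real arrangement on a convex open set $C\subset\mathbb R^d$, then $X$ is homotopy equivalent to the complement of the complexified arrangement in $C+i\mathbb R^d$ (Dorpalen-Barry–Dugger–Proudfoot [2025]).

Let $X_\sigma\subset X$ consist of the pairs $(\tau,U)$ with $\tau\ge\sigma$. By (C1) it is the Salvetti complex of $\mathcal L|z(\sigma)$.

The Salvetti complex of $\{+,-,0\}$ is a circle, which we orient once and for all. Projection to the $i^{\rm th}$ coordinate therefore gives a class $e_i\in H^1(X;\mathbb Z)$, or equivalently a homomorphism $w_i:\pi_1X\to\mathbb Z$. On $\pi_1X_\sigma$ it is onto if $i\in z(\sigma)$, and zero otherwise.

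A quotient $Q$ of $\pi_1X$ is *admissible* if every $w_i$ factors through it. Examples are $\pi_1X$ and $H_1(X;\mathbb Z)$. We write $Q_\sigma$ for the image of $\pi_1X_\sigma$ in $Q$; it is an admissible quotient of $\pi_1X_\sigma$. Cohomology with coefficients in $kQ$ is a right $kQ$-module.

## 1 The Cohomology of Salvetti Complexes

**Theorem 1.1** *Let $Q$ be an admissible quotient of $\pi_1X$.*

*a) If $\mathcal L$ is an oriented matroid, then $H^i(X;kQ)=0$ for $i\ne\ell$. The module $H^\ell(X;kQ)$ is nonzero and free over $k$. For each $j$ it is finitely generated over the group ring of $\ker(w_j:Q\to\mathbb Z)$.*

*b) For any $\mathcal L$, put $D_\sigma=H^{r(\sigma)}(X_\sigma;kQ_\sigma)$. Then $H^i(X;kQ)$ has a finite filtration by submodules with associated graded module*
$$\bigoplus_{\sigma\in\mathcal L}\tilde H^{\,i-r(\sigma)-1}(\mathcal L_{<\sigma};k)\otimes_k D_\sigma\otimes_{kQ_\sigma}kQ .$$
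*Moreover, for every flat $G$ and every $p$,*
$$\bigoplus_{z(\sigma)=G}\tilde H^p(\mathcal L_{<\sigma};k)\cong\tilde H^p(P_{>G};k).$$

Taking $k=\mathbb Z$ in part a) gives:

**Corollary 1.2** *The Salvetti complex of an oriented matroid of rank $\ell$ is a duality space and an abelian duality space of dimension $\ell$.* ∎

We prove the two parts of the theorem together, passing from an oriented matroid to a COM of smaller rank by deconing. A deconing theorem for oriented matroids is due to Delucchi and Falk [2017]. We give a short proof of the form we need. It uses pairs of covectors in place of real and imaginary parts, an idea that goes back to Björner–Ziegler [1992].

**Proposition 1.3** *Let $\mathcal L$ be an oriented matroid of positive rank. Fix $j$, and let $X^+$ be the Salvetti complex of $\mathcal L^+=\{\sigma\in\mathcal L\mid\sigma_j=+\}$. The inclusion $X^+\subset X$ lifts to a homotopy equivalence from $X^+$ to the infinite cyclic cover of $X$ defined by $w_j$.*

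*Proof.* Let $\mathcal L'\subseteq\mathcal L''$ each be one of $\mathcal L^+,\mathcal L$. Give
$$M(\mathcal L',\mathcal L'')=\{(\sigma,\tau)\in\mathcal L'\times\mathcal L''\mid z(\sigma)\cap z(\tau)=\emptyset\}$$
the product order. The formula $\phi(\sigma,\tau)=(\sigma,\sigma\circ\tau)$ defines an order-preserving map to the Salvetti complex of $\mathcal L'$.

We have $\phi(\sigma',\tau)\le(\sigma,T)$ exactly when $\sigma'\le\sigma$ and $\tau$ agrees with $T$ on $z(\sigma)$. The map $(\sigma',\tau)\mapsto(\sigma,\tau)$ deformation retracts the poset of such pairs onto a copy of
$$\{\tau\in\mathcal L''\mid \tau=T\text{ on }z(\sigma)\}.$$
This set contains $T$, so it is contractible by (C2). By the fiber theorem of Quillen [1978], $\phi$ is a homotopy equivalence. Thus $M=M(\mathcal L,\mathcal L)$ is a model for $X$, and the inclusion
$$M(\mathcal L^+,\mathcal L^+)\subset M(\mathcal L^+,\mathcal L)$$
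is a homotopy equivalence between two models for $X^+$.

Now $M$ is covered by the four upward closed sets
$$\{\sigma_j=+\},\quad\{\tau_j=+\},\quad\{\sigma_j=-\},\quad\{\tau_j=-\},$$
taken in cyclic order. Their order complexes cover that of $M$, and opposite ones are disjoint. Applying the symmetries $(\sigma,\tau)\mapsto(\tau,\sigma)$ and $(\sigma,\tau)\mapsto(-\sigma,\tau)$ to the inclusion above, we see that the intersection of two consecutive sets includes into each of them as a homotopy equivalence.

Under projection to the $j^{\rm th}$ coordinate, the four sets are the preimages of four arcs covering a circle. The cyclic cover is therefore a doubly infinite chain of copies of these sets, glued along homotopy equivalences. Each copy includes into it as a homotopy equivalence. ∎

*Proof of Theorem 1.1.* We begin with the last isomorphism. Put
$$\mathcal L^G=\{\sigma\mid z(\sigma)\supseteq G\},\qquad \Sigma^G=\{\sigma\mid z(\sigma)\supsetneq G\}.$$
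The covectors with $z(\sigma)=G$ are maximal in $\mathcal L^G$, and $\mathcal L^G$ is contractible by (C2). Hence
$$\bigoplus_{z(\sigma)=G}\tilde H^p(\mathcal L_{<\sigma})\cong H^{p+1}(\mathcal L^G,\Sigma^G)\cong\tilde H^p(\Sigma^G).$$
Under the order-reversing map $z:\Sigma^G\to P_{>G}$, the preimage of $P_{\ge G'}$ is the contractible poset $\mathcal L^{G'}$. So this map is a homotopy equivalence.

Next we show that a) in ranks at most $\ell$ implies b) in rank $\ell$. By Lemma 5.1 there is a spectral sequence of right $kQ$-modules
$$E_2^{p,q}=H^p\big(\mathcal L;\ \sigma\mapsto H^q(X_\sigma;kQ)\big)\Longrightarrow H^{p+q}(X;kQ).$$
Since $X_\sigma$ is finite, we have $H^q(X_\sigma;kQ)=H^q(X_\sigma;kQ_\sigma)\otimes_{kQ_\sigma}kQ$. By a), this is $k$-free and vanishes unless $q=r(\sigma)$. The covectors of a given rank are pairwise incomparable, so the second assertion of Lemma 5.1 gives
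$$E_2^{p,q}=\bigoplus_{r(\sigma)=q}\tilde H^{p-1}(\mathcal L_{<\sigma};k)\otimes_kD_\sigma\otimes_{kQ_\sigma}kQ .$$

The differentials lower $q$. To see that they all vanish, it suffices to show that every $kQ$-linear map
$$f:B\otimes_kD_\sigma\otimes_{kQ_\sigma}kQ\longrightarrow B'\otimes_kD_\tau\otimes_{kQ_\tau}kQ$$
is zero when $r(\tau)<r(\sigma)$ and $B,B'$ are finitely generated $k$-modules.

Choose $j\in z(\sigma)\setminus z(\tau)$. Since $w_j$ vanishes on $Q_\tau$, the target of $f$ is $\mathbb Z$-graded, with $g\in Q$ raising degrees by $w_j(g)$. By a), the module $B\otimes D_\sigma$ is finitely generated over $k[Q_\sigma\cap\ker w_j]$. Its image under $f$ therefore involves only finitely many degrees. But this image is stable under $Q_\sigma$, which contains an element of degree $1$. So the image is zero. As $B\otimes D_\sigma$ generates the source, $f=0$. This proves b).

Finally we show that b) in rank $\ell-1$ implies a) in rank $\ell$; the case $\ell=0$ of a) is trivial. Fix $j$ and put $Q'=\ker(w_j:Q\to\mathbb Z)$. After dropping the $j^{\rm th}$ coordinate, $\mathcal L^+$ is a simple COM of rank $\ell-1$. By Proposition 1.3, $Q'$ is an admissible quotient of $\pi_1X^+$, and Lemma 5.2 gives
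$$H^i(X;kQ)\cong H^{i-1}(X^+;kQ')$$
as $kQ'$-modules.

The poset $P^+$ of flats of $\mathcal L^+$ consists of the flats of $\mathcal L$ not containing $j$. It is a geometric semilattice, and so is shellable (Wachs–Walker [1986]). Thus $\tilde H^*(P^+_{>G};k)$ is free and concentrated in degree $\ell-2-r(G)$. By b), the cohomology $H^*(X^+;kQ')$ is $k$-free and concentrated in degree $\ell-1$. It is nonzero because each maximal flat contributes $\tilde H^{-1}(\emptyset)$. It is finitely generated over $kQ'$ because it is the top cohomology of a finite complex. ∎

## 2 The resolution of the homology module

Let $E$ be the exterior algebra over $K$ on $e_1,\dots,e_n$, and let $S=K[x_1,\dots,x_n]$. Put $A=H^*(X;K)$, and place $H_i(X)=H_i(X;K)$ in degree $-i$. We write
$$\beta_{j,d}=\dim_K\operatorname{Tor}^E_j(H_*(X),K)_d .$$

For a flat $G$, let $A(G)$ be the Orlik–Solomon algebra of the matroid underlying $\mathcal L|G$. Let $A_G$ be its component of top degree $r(G)$, and let
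$$\chi_G(t)=\sum_i(-1)^i\dim_K A(G)^i\,t^{r(G)-i}$$
be its characteristic polynomial.

**Theorem 2.1** *The strands of the minimal free resolution of $H_*(X)$ over $E$ are given by*
$$\sum_{j\ge0}\beta_{j,\,j-i}\,t^j=\sum_{G\in P}\dim_K\tilde H^{\,i-r(G)-1}(P_{>G};K)\;t^{\,i-r(G)}\,\frac{(-1)^{r(G)}\chi_G(t)}{(1-t)^n}.$$

For the proof we first resolve $A$ by the cohomology algebras of the $X_\sigma$. The complex $C^\bullet(\mathcal L;-)$ is defined in Section 5.

**Proposition 2.2** *We have $A=\bigoplus_{G\in P}A_G$, and $A$ is generated by the $e_i$. The complex $C^\bullet(\mathcal L;\sigma\mapsto H^*(X_\sigma;K))$ is a resolution of $A$ by graded $E$-modules.*

*Proof.* The cohomology of the Salvetti complex of an oriented matroid is the Orlik–Solomon algebra on the classes $e_i$ (Gel'fand–Rybnikov [1990], Björner–Ziegler [1992]). Thus
$$H^*(X_\sigma;K)=A(z(\sigma))=\bigoplus_{G\subseteq z(\sigma)}A_G .$$
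For $\tau\geq\sigma$, restriction to $X_\tau$ kills the $e_i$ with $i\notin z(\tau)$. It is therefore the projection onto the summands with $G\subseteq z(\tau)$. Consequently our complex is the direct sum, over $G\in P$, of the simplicial cochain complexes of $\mathcal L^G$ with coefficients in $A_G$.

Each $\mathcal L^G$ is contractible, so the spectral sequence of Lemma 5.1 is concentrated in the column $p=0$. This gives the decomposition and the resolution. The summand $A_G$ is spanned by the monomials corresponding to bases of $G$. ∎

*Proof of Theorem 2.1.* For a graded $E$-module $N$, let $\mathbf L(N)$ be the complex $S\otimes_K N$ with differential $\sum x_i\otimes e_i$. Computing Tor with the Cartan resolution of $K$ shows that $\beta_{j,j-i}$ is the dimension of the cohomology of $\mathbf L(A)$ at $S_j\otimes A^i$.

By Eisenbud–Popescu–Yuzvinsky [2003, Theorem 1.1 and Corollary 3.2], the complex $\mathbf L(A(G))$ has a single cohomology module $F_G$, in position $r(G)$. Their proof applies to every matroid; see also Kämpf–Römer [2009]. With its generators in degree $0$, the module $F_G$ has Hilbert series
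$$(-1)^{r(G)}\chi_G(t)/(1-t)^n .$$

Apply $\mathbf L$ to the resolution of Proposition 2.2. As in Section 1, we obtain a spectral sequence of $S$-modules
$$E_2^{p,q}=\bigoplus_{r(G)=q}\tilde H^{p-1}(P_{>G};K)\otimes_K F_G\Longrightarrow H^{p+q}(\mathbf L(A)).\tag{1}$$

The derivation $\partial$ of $A(G)$ with $\partial e_i=1$ for $i\in G$ is a null-homotopy for multiplication by $x_G=\sum_{i\in G}x_i$. So $x_G$ annihilates $F_G$. On the other hand, $F_{G'}$ is extended from the polynomial ring on the variables of $G'$. If $r(G')<r(G)$, then $x_G$ involves a variable outside $G'$, and is a nonzerodivisor on $F_{G'}$. Hence $\operatorname{Hom}_S(F_G,F_{G'})=0$, and (1) degenerates.

Both differentials of the double complex preserve polynomial degree minus exterior degree. A class of polynomial degree $j$ in $E_2^{p,q}$ therefore contributes to $H^{p+q}(\mathbf L(A))$ in polynomial degree $j+p$. This accounts for the factor $t^{i-r(G)}$. ∎

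We say that $P$ is *Cohen–Macaulay* over $K$ if $\tilde H^p(P_{>G};K)=0$ for all $G\in P$ and all $p\ne\ell-r(G)-1$. This agrees with the usual notion, since the closed intervals of $P$ are geometric lattices.

**Corollary 2.3** *The following are equivalent:*

*a) $P$ is Cohen–Macaulay over $K$.*

*b) $H_*(X)$ has a linear free resolution over $E$.*

*c) $H^*(X;KQ)$ is concentrated in one degree for some admissible $Q$.*

*d) $H^*(X;KQ)$ is concentrated in degree $\ell$ for every admissible $Q$.*

*Proof.* By Theorems 1.1 and 2.1, the module $H^i(X;KQ)$ and the $i^{\rm th}$ strand of the resolution are each nonzero exactly when some $\tilde H^{i-r(G)-1}(P_{>G};K)$ is nonzero. A flat of rank $\ell$ shows that this always happens for $i=\ell$. ∎

For $e\in E_1$, write $H(e,A)$ for the cohomology of $A$ under multiplication by $e$. The element $e$ is *singular* if $H(e,A)\neq0$.

**Corollary 2.4** *The singular variety of $A$ is the union of the linear spaces*
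$$W_G=\{x_C=0\ \text{ for every connected component }C\text{ of the matroid of }\mathcal L|G\},$$
*taken over the flats $G$ with $\tilde H^*(P_{>G};K)\ne0$.*

*Proof.* Since $\mathbf L(A)$ is a bounded free complex, the singular variety is the support of its total cohomology. By the degeneration of (1), this is the union of the supports of the relevant $F_G$.

The complex $\mathbf L(A(G))$ is a tensor product over the components of $G$, so it suffices to treat a connected flat $C$. The module $F_C$ is killed by $x_C$. Its rank over $S/(x_C)$ is the beta invariant of $C$, which is positive by Crapo [1967]. So its support is $\{x_C=0\}$, as in Eisenbud–Popescu–Yuzvinsky [2003, Theorem 2.2]. ∎

**Example 2.5** Let $\Delta$ be a simplicial complex with vertices $1,\dots,n$. The sign vectors $\sigma$ with $\{i\mid\sigma_i\ne+\}\in\Delta$ form a COM whose flats are the faces of $\Delta$. Here $A$ is the exterior face ring, and $\chi_G=(t-1)^{|G|}$. Theorem 2.1 becomes
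$$\sum_j\beta_{j,j-i}\,t^j=\sum_{G\in\Delta}\dim_K\tilde H^{\,i-|G|-1}(\operatorname{lk}G;K)\,\frac{t^{\,i-|G|}}{(1-t)^{n-|G|}} .$$
This is Hochster's formula for the Alexander dual ideal, combined with the comparison between exterior and symmetric algebras of Aramova–Avramov–Herzog [2000].

At the other extreme, let $\mathcal L$ be an oriented matroid. Then $P_{>G}$ is a cone unless $G$ is the largest flat. Only one term survives, and it is the formula of Eisenbud–Popescu–Yuzvinsky [2003].

## 3 What remains true of singular elements?

Let $R=K[H_1(X;\mathbb Z)]=K[t_1^{\pm1},\dots,t_n^{\pm1}]$. (The proof of Proposition 2.2 works over $\mathbb Z$, and gives $H_1(X;\mathbb Z)=\mathbb Z^n$.) A point $\rho\in(K^*)^n$ defines a rank one local system $K_\rho$. The argument of Eisenbud–Popescu–Yuzvinsky [2003, Theorem 4.1] and Denham–Suciu–Yuzvinsky [2017] now applies.

**Corollary 3.1** *Suppose that $K$ is algebraically closed and $P$ is Cohen–Macaulay over $K$. This includes all oriented matroids and their deconings.*

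*a) If $H^p(X;K_\rho)\ne0$, then $H^q(X;K_\rho)\ne0$ for $p\le q\le\ell$.*

*b) The set of $\rho$ with $H^{\ell-i}(X;K_\rho)\ne0$ has codimension at least $i$.*

*The same statements hold for $H^p(e,A)$, with $e\in E_1$ in place of $\rho$.*

*Proof.* By Corollary 2.3, the cochain complex of $X$ with coefficients in $R$ is a finite free resolution of $D=H^\ell(X;R)$. Hence
$$H^{\ell-i}(X;K_\rho)=\operatorname{Tor}_i^R(D,K_\rho).$$
This is nonzero exactly when $D_\rho\neq0$ and $0\le i\le\operatorname{pd}D_\rho$, which gives a). The projective dimension of $D$ at a prime is at most the height of that prime, which gives b). For the last assertion use $\mathbf L(A)$. ∎

The complement of a complex arrangement is formal, and its resonance varieties are unions of linear spaces. Neither fact survives here, in spite of Corollary 2.4.

**Example 3.2** Take the lines through the eight sides $a_1,b_1,\dots,a_4,b_4$ of a regular octagon, in cyclic order. Add the diagonal $c_1=c_3$ through $a_1\cap b_1$ and $a_3\cap b_3$, and the diagonal $c_2=c_4$ through $a_2\cap b_2$ and $a_4\cap b_4$. Let $\mathcal L$ be the COM of these ten lines in an open disc slightly larger than the circumscribed one.

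With indices modulo 4, the flats of rank two are
$$\{a_m,b_m,c_m\},\qquad\{b_m,a_{m+1}\},\qquad\{c_1,c_2\}.$$
The union of the lines is connected within the disc, so $P$ is Cohen–Macaulay and Corollary 3.1 applies.

Let $K=\mathbb C$, and let $e\in A^1$ have nonzero coordinates $\alpha_m,\beta_m,\gamma_m$ at $a_m,b_m,c_m$. By Proposition 2.2, the equation $eu=0$ for $u\in A^1$ can be checked one flat at a time. At a double point it says that $u$ is proportional to $e$ there. At a triple point it says that either $u$ is proportional to $e$ there, or the three coordinates of both $e$ and $u$ sum to zero.

Subtracting a multiple of $e$, we may assume that $u$ vanishes at $c_1$ and $c_2$. Let $s_m$ be the common ratio of $u$ to $e$ at $b_m$ and $a_{m+1}$. The condition at the $m^{\rm th}$ triple point is
$$s_{m-1}=s_m=0,\qquad\text{or}\qquad\alpha_m+\beta_m+\gamma_m=0=\alpha_ms_{m-1}+\beta_ms_m .$$
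If one $s_m$ vanishes, they all do. Thus $H^1(e,A)\ne0$ exactly when $\beta_m=-\alpha_m-\gamma_m$ for all $m$ and
$$\alpha_1\alpha_2\alpha_3\alpha_4=(\alpha_1+\gamma_1)(\alpha_2+\gamma_2)(\alpha_3+\gamma_1)(\alpha_4+\gamma_2).$$

This quartic is irreducible, being linear in $\alpha_1$ with coprime coefficients. So the first resonance variety has a nonlinear component. The first resonance variety of a 1-formal space is a union of linear spaces (Dimca–Papadima–Suciu [2009]), so $X$ is not formal.

**Problem 3.3** For an oriented matroid, are the sets $\{\rho\mid H^p(X;\mathbb C_\rho)\ne0\}$ finite unions of torsion translates of subtori, as they are in the realizable case?

## 4 Real subspace arrangements

An *even arrangement* of rank $\ell$ is a finite set of linear subspaces $H_1,\dots,H_n$ of codimension two in $\mathbb R^{2\ell}$, all of whose intersections have even dimension, and with $\bigcap H_i=0$. Let $U$ be its complement. Choose real linear maps $f_i:\mathbb R^{2\ell}\to\mathbb C$ with kernels $H_i$. Their winding numbers give homomorphisms $w_i:\pi_1U\to\mathbb Z$, and we define admissible quotients as before.

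**Theorem 4.1** *For every admissible $Q$, the cohomology $H^i(U;kQ)$ vanishes for $i\ne\ell$, and is nonzero and torsion-free for $i=\ell$. Thus $U$ is a duality space and an abelian duality space, and parts a) and b) of Corollary 3.1 hold for $U$.*

We use one substantial result about these spaces. By Adiprasito [2014], $U$ has the homotopy type of a CW complex with exactly $b_i(U)$ cells of dimension $i$. The Betti numbers are given by the Möbius function of the intersection lattice, as in the complex case (see Björner–Ziegler [1992]). So this complex has dimension $\ell$, and $H^\ell(U;k)\neq0$.

The following takes the place of Proposition 1.3.

**Proposition 4.2** *The map $f_j/|f_j|:U\to S^1$ is a fiber bundle.*

*Proof.* Let $p\notin H_j$, and let $Z$ be the intersection of the $H_i$ that contain $p$, or the whole space if there are none. Then $Z\cap H_j$ is a proper subspace of $Z$ of even codimension, so $f_j|_Z$ is onto. Choose a linear section $s_Z:\mathbb C\to Z$ for each such $Z$. Near $p$, the vector field $y\mapsto s_Z(\sqrt{-1}\,f_j(y))$ is tangent to all the $H_i$.

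A partition of unity now gives a smooth vector field $v$ on $\mathbb R^{2\ell}\setminus H_j$, tangent to all the $H_i$, such that
$$f_j(v)=\sqrt{-1}\,f_j\qquad\text{and}\qquad |v|\le C|f_j|$$
for some constant $C$. Along a trajectory $|f_j|$ is constant, so the flow is complete. It preserves $U$ and rotates $\arg f_j$ at unit speed. ∎

*Proof of Theorem 4.1.* Vanishing for $i>\ell$ follows from the dimension bound. So does nonvanishing for $i=\ell$, since $H^\ell(U;kQ)$ surjects onto $H^\ell(U;k)$. We prove vanishing for $i<\ell$ by induction on $\ell$.

Let $\Sigma$ be the unit sphere and $\iota:U\cap\Sigma\to\Sigma$ the inclusion. Then $H^*(U;kQ)=H^*(\Sigma;R\iota_*kQ)$. The sphere has a stratum $Y^\circ$ for each nonzero intersection $Y$ of the $H_i$, including $Y=\mathbb R^{2\ell}$. If $\dim Y=2m$, then $Y^\circ$ is an oriented manifold of dimension $2m-1$. It is a deformation retract of the complement of an even arrangement of rank $m$ in $Y$.

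Near a point of $Y^\circ$, the arrangement is the product of a ball and an even arrangement of rank $\ell-m$. By induction, the restriction of $R\iota_*kQ$ to $Y^\circ$ has a single cohomology sheaf. This is a local system $N$, in degree $\ell-m$. Filtering $\Sigma$ by strata, we see that it suffices to prove $H^p_c(Y^\circ;N)=0$ for $p<m$. By Poincaré duality, this says
$$H_q(Y^\circ;N)=0\qquad\text{for }q\ge m.\tag{2}$$

Choose $j$ with $Y\not\subset H_j$. A small loop around $Y\cap H_j$ shows that $w_j$ is onto on $\pi_1Y^\circ$. Let $Y'$ be the corresponding infinite cyclic cover. By Proposition 4.2, it is homotopy equivalent to a semialgebraic fiber, and hence to a finite complex.

Apply Lemma 5.2 to $Y^\circ$ and its full fundamental group. Together with the dimension bound for $Y^\circ$, it gives $H^q(Y';\mathbb Z[\pi_1Y'])=0$ for $q\ge m$. The finite free complex computing this cohomology is therefore homotopy equivalent to a complex of finitely generated projectives in degrees less than $m$. Dualizing, we get $H_q(Y';N)=0$ for $q\ge m$.

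After pullback to the infinite cyclic cover of $\Sigma\setminus H_j$, the local system $kQ$ splits into summands indexed by the values of $w_j$. The deck transformation $t$ shifts these summands by one. The local complements have finite homotopy type, so the pullback of $N$ to $Y'$ splits in the same way. Hence $t-1$ is injective on $H_*(Y';N)$. Now (2) follows from the Wang sequence
$$H_q(Y';N)\to H_q(Y^\circ;N)\to H_{q-1}(Y';N)\xrightarrow{\,t-1\,}H_{q-1}(Y';N).$$

Finally, $H^{\ell-1}(U;\mathbb F_pQ)=0$ for every prime $p$, so $H^\ell(U;\mathbb ZQ)$ is torsion-free. ∎

## 5 Posets of Spaces and Cyclic Covers

Both lemmas in this section are standard in substance. We include proofs to fix the forms used above.

For a covariant functor $\mathcal F$ from $\mathcal L$ to modules, put
$$C^p(\mathcal L;\mathcal F)=\bigoplus_{\sigma_0<\dots<\sigma_p}\mathcal F(\sigma_p),$$
with the usual alternating differential. Write $H^p(\mathcal L;\mathcal F)$ for its cohomology. Since $X_\sigma\supseteq X_\tau$ for $\sigma\le\tau$, the cochains and the cohomology of the $X_\sigma$ form such functors.

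**Lemma 5.1** *For any local system $N$ on $X$ there is a spectral sequence, natural in $N$,*
$$E_2^{p,q}=H^p(\mathcal L;\ \sigma\mapsto H^q(X_\sigma;N))\Longrightarrow H^{p+q}(X;N).$$
*If $\mathcal F$ vanishes outside a set of pairwise incomparable elements, then*
$$H^p(\mathcal L;\mathcal F)=\bigoplus_\sigma\tilde H^{p-1}(\mathcal L_{<\sigma};\mathcal F(\sigma)).$$

*Proof.* Consider the double complex $C^p(\mathcal L;\sigma\mapsto C^q(X_\sigma;N))$. A simplex of $X$ with least vertex $(\tau,U)$ lies in $X_\sigma$ exactly when $\sigma\le\tau$. For fixed $q$, the complex is therefore a direct sum of cochain complexes of cones $\mathcal L_{\le\tau}$, one for each $q$-simplex of $X$. So the total complex computes $H^*(X;N)$, and the other filtration gives the spectral sequence.

For the second assertion, the complex splits according to the last element $\sigma$ of a chain. The summand belonging to $\sigma$ is the relative cochain complex of $(\mathcal L_{\le\sigma},\mathcal L_{<\sigma})$ with coefficients in $\mathcal F(\sigma)$. ∎

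**Lemma 5.2** *Let $Y$ be a connected complex, and let $\pi_1Y\to Q\xrightarrow{w}\mathbb Z$ be surjections. Put $Q'=\ker w$. Suppose that the corresponding infinite cyclic cover $Y'$ is homotopy equivalent to a finite complex. Then*
$$H^i(Y;kQ)\cong H^{i-1}(Y';kQ')$$
*as right $kQ'$-modules.*

*Proof.* As a bimodule over $kQ'$, we have $kQ=\bigoplus_{d\in\mathbb Z}k[w^{-1}(d)]$. By finiteness,
$$H^*(Y';kQ)=\bigoplus_{d\in\mathbb Z}H^*(Y';k[w^{-1}(d)]).$$
The deck transformation $t$ commutes with the right action, and maps each summand isomorphically onto the next. So $t-1$ is injective, and its cokernel is isomorphic to the summand with $d=0$. The Wang sequence gives the result. ∎
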